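# Superradiant laser with long-ranged dipole-dipole interaction: Exact limit of large atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ limit of a bad-cavity superradiant laser (SL) with long-ranged dipole-dipole interaction (LRDDI), without a cumulant closure or permutation symmetry. Let the repumping, free-space and cavity emission rates $w,\Gamma,\Gamma_c$ be fixed, with $w\ge\Gamma+\Gamma_c$. For a chain of any spacing, we prove that the photon flux is $N(w-\Gamma)/2+O(\sqrt N)$ and that the laser line converges to an explicit shape independent of LRDDI. The line is unshifted, and its width equals $\Gamma_c(w+\Gamma)/[2(w-\Gamma)]$ up to a factor that we bound explicitly. The power-law improvements previously extrapolated from $N\le5$ atoms therefore do not persist above threshold. Instead, a long chain needs no tuning of its spacing.

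*Introduction.* A superradiant laser stores its phase in the atoms, which makes it a candidate for an active optical clock [1,2]. The atoms also exchange photons through free space, and Maier *et al.* [3] computed the resulting shifts and broadening for small lattices. Jen [4] solved second-order cumulant equations for equidistant chains of $N=2$–$5$ atoms and found spacings at which LRDDI raises the photon number and narrows the line. Power-law fits suggested a superlinear photon number and, for $w=2\Gamma$ and $N=10^6$, a line $12.5$ times narrower than without LRDDI.

Large systems are much better understood when LRDDI is absent. Phase-diffusion theory then gives the linewidth [5], while cumulant theory and permutation-symmetric numerics give the flux and the thresholds [1,6,7]. For pumped arrays without a cavity, there are upper bounds on the intensity [8] and numerical predictions of narrow lines [9]. To our knowledge, no controlled large-$N$ solution of the SL with LRDDI has been given. Here we obtain one, including the line shape.

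*Hamiltonian and master equation.* We use the model of Ref. [4] on resonance and in the bad-cavity limit, $\kappa\to\infty$ at fixed $\Gamma_c=g^2/\kappa$. Let $\mathbf s_\mu=\boldsymbol\sigma_\mu/2$ and $\mathbf S=\sum_\mu\mathbf s_\mu$. In the rotating frame, $H=\sum_{\mu\ne\nu}G_{\mu\nu}\sigma^+_\mu\sigma^-_\nu$, and operators obey $\dot Y=\mathcal LY$ with $\mathcal L=\mathcal L_c+\mathcal L_0$,

$$
\mathcal L_c=\Gamma_c\mathcal D[S^-],\qquad
\mathcal L_0Y=i[H,Y]+w\sum_\mu\mathcal D[\sigma_\mu^+]Y+\sum_{\mu,\nu}F_{\mu\nu}\Big(\sigma^+_\mu Y\sigma^-_\nu-\tfrac12\{\sigma^+_\mu\sigma^-_\nu,Y\}\Big).\tag{1}
$$

Here $\mathcal D[L]Y=L^\dagger YL-\frac12\{L^\dagger L,Y\}$. The matrices $F\ge0$ and $G$ are real and symmetric, with $F_{\mu\mu}=\Gamma$ and $G_{\mu\mu}=0$. We assume that, for some constant $C_0$,

$$
\sum_{\mu\neq\nu}(F_{\mu\nu}^2+G_{\mu\nu}^2)\le C_0N,\qquad \|F\|+\|G\|\le C_0N^{1/30}.\tag{2}
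$$

Consider a straight chain whose dimensionless spacings $\xi=|\mathbf k|r_{\mu,\mu+1}$ are at least some $\xi_0>0$. The free-space couplings [10] are then $O(1/|\mu-\nu|)$, so $\|F\|+\|G\|=O(\ln N)$ and Eq. (2) holds. This covers ordered and disordered chains with any dipole orientation.

The steady state $\rho$ is unique. Otherwise there would be two with orthogonal supports, whereas every support is invariant under all $\sigma_\mu^+$ and so contains the fully excited state. In particular $[\rho,S_z]=0$. The photon number and normalized spectrum are

$$
\kappa\langle n\rangle=\Gamma_c\langle S^+S^-\rangle,\qquad
\mathcal S_N(\omega)=\frac1\pi\,{\rm Re}\int_0^\infty e^{-i\omega t}\frac{\langle S^+(t)S^-(0)\rangle}{\langle S^+S^-\rangle}\,dt .
$$

*Cavity photons and linewidth.* Put

$$\gamma=w+\Gamma,\qquad b=\frac{w-\Gamma}{2\Gamma_c}.$$

At large $N$, $\mathbf S/\sqrt N$ becomes a classical vector $(x,y,z)$. Write $u=r^2=x^2+y^2$ and let $\varphi$ be its azimuth. On the time scale $1/(\Gamma_c\sqrt N)$ it performs relaxation oscillations,

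$$
\dot z=b-u,\qquad \dot r=zr,\qquad\dot\varphi=0,\tag{3}
$$

which conserve $E=z^2+u-b-b\ln(u/b)\ge0$. An overbar denotes the time average over an orbit. Define

$$
\alpha(E)=\gamma\overline{z^2}+2wb\,\overline{z^2/u},\qquad
\beta(E)=w+\frac\gamma2-2\gamma\overline{z^2},\qquad
V(E)=\frac{\gamma}{8b}+\frac{w}{2b}\overline{z^2/u}.\tag{4}
$$

Let $P(E)$ be the probability density that solves $(\alpha P)'=\beta P$. Let

$$\mathcal H=-\alpha\,\partial_E^2-\beta\,\partial_E+V$$

be the Friedrichs extension from $C_c^\infty([0,\infty))$ in $L^2(P\,dE)$, and let $m$ be its spectral measure in the vector $\bar r/\sqrt b$. None of these objects involves LRDDI.

**Theorem 1.** *Fix $\Gamma,\Gamma_c>0$ and $w\ge\Gamma+\Gamma_c$. For any sequence of arrays obeying Eq. (2), the following hold as $N\to\infty$.*

*(i) The inversion $\langle S_z\rangle$ and the entropy deficit $D=N\ln2+{\rm Tr}\,\rho\ln\rho$ stay bounded, and*

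$$\kappa\langle n\rangle=\tfrac12N(w-\Gamma)+O(\sqrt N).\tag{5}$$

*(ii) The weight of $\mathcal S_N$ in every bounded frequency interval converges to that of*

$$\mathcal S_\infty(\omega)=\frac1\pi\int\frac{\lambda}{\lambda^2+\omega^2}\,m(d\lambda).\tag{6}$$

*(iii) This line is centered at the bare atomic frequency and has weight at least $e^{-3/(2b)}$. Its full width at half maximum $\Delta$ satisfies*

$$\Delta_0\le\Delta\le e^{13/b}\Delta_0,\qquad \Delta_0=\frac{\Gamma_c}{2}\,\frac{w+\Gamma}{w-\Gamma}.\tag{7}$$

The leading flux and $\Delta_0$ are the values that approximate theories give for independent atoms [5,6]. The theorem proves their validity in the presence of LRDDI and determines the line beyond linearization.

The proof is in the Supplemental Material (SM) and has two parts. First, an entropy inequality that does not involve $H$ bounds $D$ by the inversion, and the laser gain in turn clamps the inversion. This adapts the entropy method for interacting particles [11].

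Second, the dipolar torque on $\mathbf S/\sqrt N$ is still of order one and has to be averaged. It is a rank-two spin tensor, which the cavity field rotates by the pulse area $\Theta=\oint r\,dt$ during each oscillation. We show that $\pi<\Theta<2\pi$ on every orbit, so the rotating components are never resonant. The nonrotating component couples only through $z$, and $\bar z=0$. The laser thus performs on itself the coherent averaging familiar from magnetic resonance [12]. Equation (3) is the known Toda form of laser dynamics [13], and our treatment of the noise is a quantum version of stochastic averaging [14].

*Scaling with $N$.* Reference [4] takes $g=40\Gamma$ and $\kappa=10^6\Gamma$. At $w=2\Gamma$ this gives $b=312.5$. The limiting line then holds more than $99.5\%$ of the power, and in angular frequency

$$2.40\times10^{-3}\,\Gamma\le\Delta\le2.51\times10^{-3}\,\Gamma .$$

Theorem 1 also applies to noninteracting atoms. Hence the photon-number enhancement tends to one, and the limiting lines with and without LRDDI are identical. This remains true if the spacing $\xi\ge\xi_0$ is optimized separately for each $N$. The fits of Ref. [4] were made at $N\Gamma_c\le0.008\,\Gamma$, where the cavity hardly acts back on the atoms, whereas $N=10^6$ means $N\Gamma_c=1600\,\Gamma$.

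Superlinear growth is also excluded at the weak-pump optimum of Ref. [4].

**Theorem 2.** *If $F\ge\Gamma_0$ for a fixed $\Gamma_0>w$, then $\kappa\langle n\rangle=O\big((\|F\|+\|G\|)^2\big)$.*

An equidistant chain with perpendicular dipoles and $\xi\ge\pi$ has $F\ge3\pi\Gamma/(4\xi)$ (see SM). At $\xi=4$ and $w=0.1\Gamma$, the photon number is therefore $O(\ln^2N)$.

These results are asymptotic at fixed rates, with $\kappa\to\infty$ taken first, and give no numerical error bar at a particular $N$. The width $\Delta$ refers to the limiting line, so $N\to\infty$ precedes the limit of perfect spectral resolution. We do not treat the spectrum below threshold, pump rates that grow with $N$, or planar and cubic arrays of fixed spacing, which violate Eq. (2).

To conclude, above threshold LRDDI changes neither the power per atom nor the position and shape of the line of a long chain. The few-atom advantage disappears, and so do the dipolar shift and broadening that would be a concern for a clock.

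---

# Supplemental Material

## I. Heisenberg equations and basic estimates

We write $h=N^{-1/2}$, $\Lambda=N^{1/30}$ and $\mathbf J=h\mathbf S$, and take $N$ large. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$ or on the array. The jump operators of $\mathcal L_0$ are $\sqrt w\sigma_\mu^+$ and $\sum_\nu(\sqrt F)_{\mu\nu}\sigma^-_\nu$. For any Lindblad generator with jumps $L_k$,

$$\mathcal L(XY)=(\mathcal LX)Y+X\mathcal LY+\sum_k[L_k^\dagger,X][Y,L_k].\tag{S1}$$

Consequently, for $X>0$ and $R=X^{-1}$,

$$\mathcal LR=-R(\mathcal LX)R+\sum_kR[X,L_k]^\dagger R[X,L_k]R.\tag{S2}$$

The single-atom equations are

$$
\begin{aligned}
\mathcal L_0\sigma_\mu^-&=-\tfrac\gamma2\sigma^-_\mu+\sigma_\mu^z\sum_{\nu\ne\mu}(\tfrac12F_{\mu\nu}+iG_{\mu\nu})\sigma_\nu^-,\\
\mathcal L_0s_\mu^z&=b\Gamma_c-\gamma s_\mu^z-\sum_{\nu\ne\mu}\big[(\tfrac12F_{\mu\nu}+iG_{\mu\nu})\sigma_\mu^+\sigma_\nu^-+{\rm h.c.}\big].
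\end{aligned}\tag{S3}
$$

For $K=F,G$ define the symmetric tensor $Q_K^{ij}=h\sum_{\mu\ne\nu}K_{\mu\nu}s^i_\mu s^j_\nu$. The part $\mathcal L_{dd}$ of $\mathcal L_0$ with $\mu\ne\nu$ gives

$$\mathcal L_{dd}\mathbf J=\big(Q_F^{zx}+2Q_G^{zy},\ Q_F^{zy}-2Q_G^{zx},\ -Q_F^{xx}-Q_F^{yy}\big).\tag{S4}$$

A bare $Q$ denotes any linear combination of the $Q_K^{ij}$ with bounded coefficients.

Let $\|X\|$ be the operator norm and $\|X\|_p=(2^{-N}{\rm Tr}|X|^p)^{1/p}$. Define

$$\|X\|_{(1)}=\sup_{p\ge1}\|X\|_p/p,\qquad \|X\|_{(2)}=\sup_{p\ge1}\|X\|_p/\sqrt p .$$

Multiplying $X$ by $B$ on either side increases these norms by at most a factor $\|B\|$. Hölder's inequality gives $\|XY\|_{(1)}\le2\|X\|_{(2)}\|Y\|_{(2)}$.

The power series gives $2^{-N}{\rm Tr}\exp[|X|/(2e\|X\|_{(1)})]\le2$. The Gibbs variational principle then yields $\langle|X|\rangle\le2e\|X\|_{(1)}(D+\ln2)$. Splitting $B$ and $X$ into Hermitian parts, we get

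$$|{\rm Tr}(\sqrt\rho B\sqrt\rho\,X)|\lesssim(1+D)\|B\|\,\|X\|_{(1)}.\tag{S5}$$

We use two published inequalities.

**Hypercontractivity [15].** The map that multiplies each Pauli string on $d$ sites by $(p-1)^{-d/2}$ is a contraction from $\|\cdot\|_2$ to $\|\cdot\|_p$ for $p\ge2$. Thus $\|X\|_p\le p^{d/2}\|X\|_2$ if $X$ contains only strings on at most $d$ sites.

Differentiation at $p=2$ gives $D\le2\sum_sd_sc_s^2$, where $c_s$ are the Pauli coefficients of $2^{N/2}\sqrt\rho$ and $d_s$ are the string lengths. A string acting on site $\mu$ contributes at least $c_s^2$ to the squared Hilbert–Schmidt norm of $[\sigma^+_\mu,\sqrt\rho]$. Hence

$$D\le2\sum_\mu\|[\sigma_\mu^+,\sqrt\rho]\|_{\rm HS}^2.\tag{S6}$$

**Hanson–Wright inequality [16].** For independent uniform signs $\epsilon_\mu$ and a real matrix $K$ with zero diagonal,

$${\rm Prob}(|\epsilon^TK\epsilon|>t)\le2\exp[-c\min(t^2/\|K\|_{\rm HS}^2,\,t/\|K\|)].$$

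By polarization, $Q$ is a combination of components $\mathbf e\cdot Q_K\mathbf e$ with unit vectors $\mathbf e$. In the normalized trace, each is such a quadratic form. Its tail is at most $2\exp[-c\min(t^2,t/(h\Lambda))]$ and its norm is $O(\Lambda/h)$. Cutting its spectrum at modulus $1/(h\Lambda)$ gives

$$Q=Q'+Q'',\qquad \|Q'\|_{(2)}\lesssim1,\qquad\|Q''\|_{(1)}\lesssim h\Lambda,\qquad \|Q\|_{(2)}\lesssim\Lambda.\tag{S7}$$

Also $\|J_i\|_{(2)}\lesssim1$, since $J_i$ is a normalized sum of independent signs.

## II. Inversion and cavity photon number

In this section $z=J_z$ and $u=J^+J^-$ denote commuting operators, and probabilities refer to their joint distribution in $\rho$.

### Entropy balance

Let $\rho=\sum_ip_i|i\rangle\langle i|$ and $W_{ij}=\sum_k|\langle i|L_k|j\rangle|^2$, where the sum includes the cavity jump. Stationarity gives $\sum_{ij} W_{ij}p_j\ln(p_j/p_i)=0$. From $x\ln(x/y)\ge x-y+(\sqrt x-\sqrt y)^2$ we obtain

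$$\sum_k\|[L_k,\sqrt\rho]\|_{\rm HS}^2\le\sum_k\langle[L_k,L_k^\dagger]\rangle=2(w-\Gamma-\Gamma_c)\langle S_z\rangle .$$

Thus $\langle S_z\rangle\ge0$. (At $w=\Gamma+\Gamma_c$, Eq. (S6) makes $\rho$ maximally mixed.) With $I=1+\langle S_z\rangle$,

$$D+\sum_\mu\|[\sigma_\mu^\pm,\sqrt\rho]\|_{\rm HS}^2+\|[S^\pm,\sqrt\rho]\|_{\rm HS}^2\lesssim I.\tag{S8}$$

We will show that $I=O(1)$.

### Two bounds on the intensity

Let $\Pi_M$ project on $S_z=M$. The upward and downward currents between adjacent levels balance:

$$\Gamma_c\langle S^+S^-\Pi_M\rangle+\sum_{\mu,\nu}F_{\mu\nu}\langle\sigma_\mu^+\sigma_\nu^-\Pi_M\rangle=w(\tfrac N2-M+1)\langle\Pi_{M-1}\rangle.\tag{S9}$$

Therefore, for every $f\ge0$,

$$\langle uf(z)\rangle\le(w/\Gamma_c)\langle f(z+h)\rangle.\tag{S10}$$

Next, $U=e^{i\theta S_x}$ satisfies $[\sigma_\mu^y,\sigma_\mu^zU]=U[\sin\theta+i(1+\cos\theta)\sigma_\mu^x]$. The expectation of the left side is at most $2\|[\sigma_\mu^y,\sqrt\rho]\|_{\rm HS}$ in modulus. Sum over $\mu$, and use Eq. (S8) and $\langle J_x^2\rangle\lesssim I$. This gives

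$$|\langle e^{ikJ_x}\rangle|\lesssim\min(1,\sqrt I/|k|)\le I^{1/4}|k|^{-1/2},\qquad |k|\le\sqrt N.\tag{S11}$$

On $z\ge0$ we have $J_x^2+J_y^2\le u$. Since inversion reverses operator order, for $t\ge h$,

$${\rm Prob}(z\ge0,u\le t)\le\Big\langle\frac{2t}{J_x^2+t}\Big\rangle=\sqrt t\int e^{-\sqrt t|k|}\langle e^{ikJ_x}\rangle dk\lesssim(It)^{1/4}.\tag{S12}$$

### Gain suppresses large positive inversion

Define

$$\eta(z)=\min\{(z-1)_+^2,\sqrt N\},\qquad Z=\langle z\eta\rangle,\qquad \ell=\ln\frac{u+\varepsilon}{u+c_1}\le0,$$

where $\varepsilon=h\Lambda$ and $c_1$ is a large constant. Note that $\langle\eta\rangle\le Z^{2/3}$ and $\langle\eta^2\rangle\le N^{1/4}Z$. We bound $\langle\eta\mathcal L\ell\rangle$ from both sides.

*Upper bound.* In $0=\langle\mathcal L(\eta\ell)\rangle$, each lowering jump adds $[\eta(z-h)-\eta(z)]L^\dagger\ell L\ge0$ to $\eta\mathcal L\ell$. For the pump we use $\eta(z)-\eta(z-h)\le2h\sqrt{\eta(z)}$. With $W=(\sqrt\eta\,|\ell|)^{1/2}$,

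$$\langle\eta\mathcal L\ell\rangle\le2wh\sum_\mu\|W\sigma_\mu^+\sqrt\rho\|^2_{\rm HS}\lesssim h\big(N\langle W^2\rangle+\|W\|^2I\big),$$

where we commuted $\sigma_\mu^+$ through $\sqrt\rho$ using Eq. (S8). Here $\|W\|^2\lesssim N^{1/4}\ln N$.

The event $|\ell|>v$ requires $u+\varepsilon<c_1/(e^v-1)$, so Eq. (S12) gives $\langle\ell^21_{z\ge0}\rangle\lesssim I^{1/4}$. Since $W^2\le\eta+\ell^21_{z\ge0}$,

$$h\langle\eta\mathcal L\ell\rangle\lesssim Z^{2/3}+I^{1/4}+o(1)I.\tag{S13}$$

*Cavity term.* Angular momentum algebra gives

$$\mathcal L_c\ell=\Gamma_cNu\,[\ell(u+\delta)-\ell(u)],\qquad\delta=2h(z-h).$$

On the support of $\eta$ we have $hz\le\delta\le2hz\le u$, the last inequality being $S^-S^+\ge0$. On this support, therefore,

$$h\mathcal L_c\ell\ge\Gamma_cz\Big[\frac u{2u+\varepsilon}-\frac{2u}{c_1}\Big]\ge\Gamma_cz\Big[\frac13-\frac131_{u<\varepsilon}-\frac{2u}{c_1}\Big].$$

By Eq. (S10), $\langle z\eta u\rangle\lesssim Z+1$. Fix $c_1$ so that $2\langle z\eta u\rangle/c_1\le(Z+1)/6$. If $u<\varepsilon$ then $z<\Lambda$, so Eq. (S12) gives $\langle z\eta1_{u<\varepsilon}\rangle\lesssim\Lambda^3(Ih\Lambda)^{1/4}\le I^{1/4}$. Hence

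$$h\langle\eta\mathcal L_c\ell\rangle\ge\Gamma_cZ/6-O(I^{1/4}).\tag{S14}$$

*Remaining terms.* Write $\ell=-\int_\varepsilon^{c_1}R_t\,dt$ with $R_t=(u+t)^{-1}$, and apply Eq. (S2) to $\mathcal L_0$. By Eq. (S1), $\mathcal L_0u\ge J^+X+X^\dagger J^-$, where $X=\mathcal L_0J^-$ obeys $\|X\|_{(2)}\lesssim\Lambda$. The Cauchy–Schwarz inequality, $\|J^-R_t\|\le t^{-1/2}$ and Eq. (S5) give

$$|\langle\eta R_tJ^+XR_t\rangle|\lesssim t^{-3/2}\Lambda\sqrt{I\langle\eta^2\rangle}.$$

For the last term of Eq. (S2), use $[u,\sigma^-_\mu]=\sigma_\mu^zS^-/N$ and $[u,\sigma_\mu^+]=(2\sigma_\mu^+-\sigma^z_\mu S^+)/N$. They give $\sum_k[u,L_k]^\dagger[u,L_k]\lesssim\Lambda(u+\varepsilon)$ on $z\ge0$, so that term is $O(\Lambda/t^2)$ there. Integrating over $t$,

$$-h\langle\eta\mathcal L_0\ell\rangle\lesssim\Lambda^{1/2}N^{-1/8}\sqrt{IZ}+Z^{2/3}.\tag{S15}$$

Equations (S13)–(S15) imply

$$Z\lesssim I^{1/4}+o(1)I.\tag{S16}$$

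### Closing the estimate

The cavity conserves $\mathbf J^2$. Equations (S1) and (S3) give

$$\mathcal L_0\mathbf J^2=(w-\Gamma)(1-h^2)S_z+\gamma(1-\mathbf J^2-z^2)+\sum_i\{J_i,\mathcal L_{dd}J_i\}+hQ .$$

Take $R=(1+c_2h\mathbf J^2)^{-1}$ with a constant $c_2\ge1$, and put $Y=\langle\mathbf J^2R^2\rangle$. We have $\sum_k[\mathbf J^2,L_k]^\dagger[\mathbf J^2,L_k]\lesssim\Lambda(1+\mathbf J^2)$. Stationarity of $R$ and Eq. (S2) therefore give

$$\langle R(\mathcal L_0\mathbf J^2)R\rangle\lesssim c_2h\Lambda(1+Y).$$

By Eqs. (S5) and (S7), and $\|RJ_i\|\le N^{1/4}$,

$$|\langle RJ_iQ'R\rangle|\lesssim\sqrt{YI},\qquad|\langle RJ_iQ''R\rangle|\lesssim N^{1/4}h\Lambda I=o(1)I.$$

It follows that $\langle S_zR^2\rangle\le C_*(1+Y)+I/2$ for large $N$, with $C_*\ge1$ independent of $c_2$. Choose $c_2=C_*$. Then

$$I/2\le1+C_*+\big\langle S_z(1-R^2)+C_*\mathbf J^2R^2\big\rangle .$$

Since $1-R^2\ge2c_2h\mathbf J^2R^2$, the operator in the bracket is nonpositive on $z\le-1$. On $z>-1$ it is at most a constant times

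$$(1+z_+)\min(\mathbf J^2,\sqrt N)\lesssim(1+z_+)(1+u+\eta).$$

By Eq. (S10), the expectation of this is $\lesssim1+Z$. Thus $I\lesssim1+Z$, and Eq. (S16) forces $I=O(1)$. Equation (S8) then gives $D=O(1)$.

Finally, stationarity of $S_z$ reads

$$\kappa\langle n\rangle=\tfrac12N(w-\Gamma)-\gamma\langle S_z\rangle-\sqrt N\langle Q_F^{xx}+Q_F^{yy}\rangle .$$

Together with Eqs. (S5) and (S7), this proves Theorem 1(i). ∎

## III. Averaging of the dipole-dipole interaction

From now on $\mathbf j=(x,y,z)$, $u$ and $r$ are classical variables.

### Functions of the collective spin

For a Schwartz function $f(\mathbf j)=\int\hat f(\mathbf k)e^{i\mathbf k\cdot\mathbf j}d^3k$, define

$${\rm Op}f=\int\hat f(\mathbf k)U_{\mathbf k}\,d^3k,\qquad U_{\mathbf k}=e^{i\mathbf k\cdot\mathbf J}.$$

This operator is bounded uniformly in $N$. Operator remainders $O(\cdot)$ refer to the operator norm, and $O(h)Q$ denotes a finite sum of such products.

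**Lemma 1.** *We have $\frac12\{J_i,{\rm Op}f\}={\rm Op}(j_if)+O(h^2)$ and $J_i{\rm Op}f={\rm Op}(j_if)+O(h)$. Moreover,*

$$\mathcal L\,{\rm Op}f=\frac{\Gamma_c}{h}{\rm Op}(\mathcal Vf)+{\rm Op}(\mathcal Gf)+\sum_i{\rm Op}(\partial_if)\,\mathcal L_{dd}J_i+O(h)+O(h)Q,\tag{S17}$$

*where $\mathcal V=(b-u)\partial_z+zr\partial_r$ generates Eq. (3) and, with $\mathcal R_i=\epsilon_{ikl}j_l\partial_k$,*

$$\mathcal G=\frac\gamma8(\partial_x^2+\partial_y^2)+\frac\gamma4\partial_z^2-\frac\gamma2r\partial_r-\gamma z\partial_z+\frac{\Gamma_c}2(\mathcal R_x^2+\mathcal R_y^2).$$

*Proof.* Put $\boldsymbol\theta=h\mathbf k$ and $M\mathbf v=\boldsymbol\theta\times\mathbf v$. Then $U_{\mathbf k}\mathbf JU_{\mathbf k}^\dagger=e^M\mathbf J$, and Duhamel's formula gives

$$[\mathbf J,U_{\mathbf k}]=iM\nabla_{\mathbf k}U_{\mathbf k},\qquad\tfrac12\{\mathbf J,U_{\mathbf k}\}=-i\tfrac M2\coth\tfrac M2\,\nabla_{\mathbf k}U_{\mathbf k}.$$

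The first identity gives $[S_i,{\rm Op}f]=i\,{\rm Op}(\mathcal R_if)$ exactly. In the second, a smooth cutoff to $|\boldsymbol\theta|\le1$ costs less than any power of $h$. Since $\frac M2\coth\frac M2=1+O(\theta^2)$, integration by parts gives the two multiplication rules.

The cavity contribution follows by inserting these rules into

$$\mathcal L_cY=\tfrac{i\Gamma_c}2\big(\{S_x,[S_y,Y]\}-\{S_y,[S_x,Y]\}\big)-\tfrac{\Gamma_c}2\sum_{i=x,y}[S_i,[S_i,Y]].\tag{S18}$$

The single-atom terms act on one factor of the product $U_{\mathbf k}$ at a time. With $\mathsf D={\rm diag}(\gamma/2,\gamma/2,\gamma)$, they give

$$\big[ib\Gamma_ck_z/h-i(\mathsf D\mathbf k)\cdot\mathbf J-\tfrac14\mathbf k\cdot\mathsf D\mathbf k+h^{-1}\mathbf v(\boldsymbol\theta)\cdot\mathbf J+O(h|\mathbf k|^3)\big]U_{\mathbf k},$$

where $\mathbf v$ is smooth and vanishes to second order at zero. The same integration by parts shows that the $\mathbf v$ term contributes $O(h)$.

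Finally, conjugation by $U_{\mathbf k}$ rotates all spins equally. Hence $U_{\mathbf k}^\dagger\mathcal L_{dd}U_{\mathbf k}$ is $h^{-1}$ times a combination of the $Q_K^{ij}$, with coefficients polynomial in the entries of $e^M$. Taylor expansion shows that it equals $i\mathbf k\cdot\mathcal L_{dd}\mathbf J+O(h|\mathbf k|^2)Q$. ∎

**Lemma 2.** *Let $\Xi$ be a symmetric matrix of Schwartz functions, and write $\Xi[Q_K]=\sum_{ij}{\rm Op}(\Xi_{ij})Q_K^{ij}$. With $\Omega\mathbf v=r\,\mathbf e_\varphi\times\mathbf v$,*

$$\big\|h\mathcal L(\Xi[Q_K])-\Gamma_c(\mathcal V\Xi-[\Omega,\Xi])[Q_K]\big\|_{(1)}\to0 .$$

*Proof.* Apply Eq. (S1). By Lemma 1 and Eq. (S7), the action on ${\rm Op}\,\Xi$ gives the $\mathcal V\Xi$ term, with error $O(h\Lambda^2)$.

Commutators with $\mathbf S$ rotate the tensor $Q_K$. Equation (S18) therefore gives

$$h\mathcal L_cQ_K=i\Gamma_c(J_x[S_y,Q_K]-J_y[S_x,Q_K])+hQ,$$

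which produces the $\Omega$ term.

The cavity cross term in Eq. (S1) is $O(1)Q$. The other cross terms are $O(\Lambda^2)$, because $\|[\sigma^\pm_\mu,{\rm Op}\,\Xi]\|\lesssim h$ and $\sum_\mu|[Q,\sigma_\mu^\pm]|^2\lesssim\Lambda^2$. Both vanish after multiplication by $h$.

It remains to bound $\mathcal L_0Q$. With $(Ks^i)_\mu=\sum_{\nu\ne\mu}K_{\mu\nu}s^i_\nu$,

$$h^{-1}\mathcal L_0Q_K^{ij}=\sum_\mu\big[(\mathcal L_0s_\mu^i)(Ks^j)_\mu+(Ks^i)_\mu\mathcal L_0s^j_\mu\big]+\sum_{\mu\ne\nu}K_{\mu\nu}F_{\mu\nu}[\sigma^+_\mu,s_\mu^i][s_\nu^j,\sigma^-_\nu].$$

Since $\sum_\mu(Ks^i)_\mu^2\lesssim N\Lambda^2$, Eq. (S3) and the Cauchy–Schwarz inequality give $\|\mathcal L_0Q\|\lesssim\sqrt N\Lambda^2$.

The right side consists of Pauli strings on one, two or three sites. With $K'\in\{F,G\}$, their coefficients are bounded combinations of

$$K_{\mu\nu}K'_{\mu\lambda},\qquad K_{\mu\nu},\qquad\sum_\nu K_{\mu\nu}K'_{\mu\nu},\qquad\sum_\nu K_{\mu\nu}.$$

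Each family has a sum of squares $O(N\Lambda^4)$, so $\|\mathcal L_0Q\|_2\lesssim\Lambda^2$. By hypercontractivity,

$$\|\mathcal L_0Q\|_p\lesssim\Lambda^2\min(p^{3/2},\sqrt N)\le p\,\Lambda^2N^{1/6}.$$

Thus $h\|\mathcal L_0Q\|_{(1)}\to0$. ∎

### Absence of resonances

Let $\mathcal U$ be $\mathbb R^3$ without the $z$ axis. The sets $\{E\le E_1\}$ are compact in $\mathcal U$, and all orbits of Eq. (3) in $\mathcal U$ are periodic. The center $E=0$ is nondegenerate, so the period $T$ and the pulse area $\Theta=T\bar r$ are smooth on $\mathcal U$. At the center, $T=2\pi/\sqrt{2b}$ and $\Theta=\sqrt2\pi$.

**Lemma 3.** *On every orbit, $\pi<\Theta<2\pi$.*

*Proof.* For $E>0$ we have $\Theta=2\int_{r_-}^{r_+}dr/|z|$, where $z^2={\rm const}-r^2+2b\ln r$ vanishes at $r_\pm$. Put $u_\pm=r_\pm^2$. Between the turning points,

$$(r_+-r)(r-r_-)<z^2<(u_+-u)(u-u_-)/u .$$

Indeed, $z^2$ minus the left side is strictly concave in $r$, and $z^2$ minus the right side is strictly convex in $1/u$. Both differences vanish at the ends. Replacing $z^2$ by the left and right sides gives the integrals $2\pi$ and $\pi$. ∎

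For $f\in C_c^\infty(\mathcal U)$ and $n=\pm1,\pm2$, the equation $(\mathcal V-inr)\chi=f$ therefore has the solution

$$\chi=\frac1{e^{-in\Theta}-1}\int_0^Te^{-in\int_0^tr(t')dt'}f(\mathbf j(t))\,dt\ \in C_c^\infty(\mathcal U).\tag{S19}$$

If $\bar f=0$, then $\chi=T^{-1}\int_0^Ttf(\mathbf j(t))\,dt$ solves $\mathcal V\chi=f$.

Call a sequence $\tau=\sqrt\rho B\sqrt\rho$ *dominated* if $\|B\|=O(1)$. Equivalently, its Hermitian and anti-Hermitian parts are bounded by constant multiples of $\rho$ in operator order. The Schrödinger evolution $e^{t\mathcal L_*}$ preserves this property.

**Lemma 4.** *Let $\tau$ and $\mathcal L_*\tau$ be dominated. Let $f\in C_c^\infty(\mathcal U)$ and $g=e^{il\varphi}\psi(E)$, with $l\in\{0,1\}$ and $\psi\in C_c^\infty([0,\infty))$. Then*

$${\rm Tr}\,\tau\,{\rm Op}(f-\bar f)\to0,\qquad{\rm Tr}\,\tau\big[\mathcal L\,{\rm Op}g-{\rm Op}(\overline{\mathcal Gg})\big]\to0 .$$

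*Proof.* By Eq. (S5) and $D=O(1)$, both ${\rm Tr}\,\tau X$ and ${\rm Tr}\,\tau\mathcal LX$ are $O(\|X\|_{(1)})$. Write $f-\bar f=\mathcal V\chi$ and multiply Eq. (S17) for $\chi$ by $h$. This proves the first claim.

Since $\mathcal Vg=0$, it remains to show that the dipolar term of Eq. (S17) does not contribute. By Eq. (S4), it equals $t_F[Q_F]+t_G[Q_G]$, where

$$t_F=\mathbf e_z\odot\nabla_\perp g-\partial_zg\,(\mathbf e_r\mathbf e_r+\mathbf e_\varphi\mathbf e_\varphi),\qquad t_G=2\,\mathbf e_z\odot(\mathbf e_z\times\nabla_\perp g),$$

and $\odot$ is the symmetrized product.

The frame $(\mathbf e_r,\mathbf e_\varphi,\mathbf e_z)$ is constant along orbits. On symmetric tensors, $[\Omega,\cdot\,]$ has eigenvalues $inr$ with $|n|\le2$, and eigentensors that are constant in this frame. Its kernel is spanned by $\mathbf e_\varphi\mathbf e_\varphi$ and $\mathbf e_r\mathbf e_r+\mathbf e_z\mathbf e_z$.

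The tensor $t_G$ has no component in the kernel. The kernel component of $t_F$ is proportional to $\partial_zg=2ze^{il\varphi}\psi'(E)$, which averages to zero because $z=d\ln r/dt$. By Eq. (S19) and the formula following it, $t_K=\mathcal V\Xi_K-[\Omega,\Xi_K]$ for smooth compactly supported $\Xi_K$. Lemma 2 now gives ${\rm Tr}\,\tau\,t_K[Q_K]\to0$. ∎

### Averaged coefficients

Averaging $\dot z$ and $\frac d{dt}(z/u)$ gives

$$\bar u=b,\qquad b\,\overline{1/u}=1+2\,\overline{z^2/u}.\tag{S20}$$

Direct differentiation gives

$$
e^{-il\varphi}\mathcal Gg=\Big[\frac{\gamma(u-b)^2}{2u}+\gamma z^2+\frac{2\Gamma_cb^2z^2}u\Big]\psi''+\big[\gamma(1+b-u-2z^2)+b\Gamma_c\big]\psi'-l^2\,\frac{\gamma+4\Gamma_cz^2}{8u}\,\psi .
$$

With Eq. (S20) and $\gamma+2b\Gamma_c=2w$, this becomes

$$\overline{\mathcal Gg}=e^{il\varphi}(\alpha\psi''+\beta\psi'-l^2V\psi).\tag{S21}$$

## IV. Cavity field and its linewidth

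We pass to subsequences freely, since each limit will be identified uniquely.

### Stationary law

Duhamel's formula gives $\|U_{\mathbf k}-U_{\mathbf k'}\|_{(2)}\lesssim|\mathbf k-\mathbf k'|$ and $\|U_{\mathbf k}U_{\mathbf k'}-U_{\mathbf k+\mathbf k'}\|_{(2)}\lesssim h|\mathbf k||\mathbf k'|$. By Eq. (S5) and the Arzelà–Ascoli theorem, $\langle U_{\mathbf k}\rangle$ converges to a continuous positive-definite function. Bochner's theorem gives a probability law on $\mathbb R^3$, with expectation $\mathbb E$, such that

$$\langle{\rm Op}f\rangle\to\mathbb Ef,\qquad\langle{\rm Op}f\,{\rm Op}g\rangle\to\mathbb E(fg).$$

By Eq. (S11), the law of $x$ has no atoms, so the $z$ axis has probability zero. Lemma 4 with $\tau=\rho$ gives $\mathbb Ef=\mathbb E\bar f$, and hence $\mathbb Eu=b$ by monotone convergence. It also gives

$$\mathbb E(\alpha\psi''+\beta\psi')=0.\tag{S22}$$

On $E>0$, the law of $E$ therefore has a density obeying $(\alpha P)'=\beta P$, which fixes it up to a factor.

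To solve this equation, let $A=\oint z^2dt$ and $B=\oint(z^2/u)\,dt$. Using $dt=d\ln u/(2z)$ and Eq. (S20),

$$A'=T/2,\qquad bB'=T/2+B.\tag{S23}$$

Substitution yields

$$P\propto T\exp\Big[-\int_0^E\frac{2(\gamma A+wB)}{\gamma A+2wbB}\,dE'\Big].$$

The integrand lies between $1/b$ and $2$, so $\alpha P=O(E)$ near zero. This density thus satisfies Eq. (S22) without a boundary term. An additional atom at $E=0$ is then impossible, because $\alpha(0)=0<\beta(0)$.

Integrating $(\alpha P)'=\beta P$ and using $\alpha P\ge0$ gives

$$\alpha P\le w+\gamma/2,\qquad\mathbb Ez^2\le\frac{2w+\gamma}{4\gamma}\le\frac34.\tag{S24}$$

### Proof of Theorem 1(ii)

Let $f=re^{-i\varphi}\chi(E)$, where $\chi$ is a smooth compactly supported cutoff. Since $\langle J^+J^-\rangle\to b=\mathbb Eu$, Lemma 1 gives

$$\big\langle|J^--{\rm Op}f|^2\big\rangle\to\mathbb E[u(1-\chi)^2].$$

The right side tends to zero as $\chi\uparrow1$. The Kadison–Schwarz inequality makes $e^{t\mathcal L}$ a contraction for $\langle X^\dagger X\rangle^{1/2}$. We may therefore replace $J^-$ by ${\rm Op}f$ in the correlation function, uniformly in time, and remove the cutoff at the end.

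By Eq. (S8) and $[S_z,\rho]=0$, we have $\|[{\rm Op}f,\sqrt\rho]\|_{\rm HS}=O(h)$. In the regression formula we may thus replace $({\rm Op}f)\rho$ by $\tau_0=\sqrt\rho\,({\rm Op}f)\sqrt\rho$, with trace-norm error $O(h)$.

Fix $s>0$ and put $\tau=\int_0^\infty e^{-st}e^{t\mathcal L_*}\tau_0\,dt$. Both $\tau$ and $\mathcal L_*\tau=s\tau-\tau_0$ are dominated. Along a subsequence, ${\rm Tr}\,\tau\,{\rm Op}g$ converges for every Schwartz function $g$. Domination bounds the limit by $C(\mathbb E|g|^2)^{1/2}$, and bounds its value on $|g|^2$ by $C\,\mathbb E|g|^2$. The limit is therefore $\mathbb E(\zeta g)$ for a bounded function $\zeta$.

Set $\zeta_1(E)=\mathbb E[e^{i\varphi}\zeta\mid E]$. Lemma 4 and Eq. (S21) give

$$\mathbb E[\zeta_1(s+\mathcal H)\psi]=\mathbb E[\bar r\chi\psi]\qquad\text{for all }\psi\in C_c^\infty([0,\infty)).\tag{S25}$$

One solution is $(s+\mathcal H)^{-1}(\bar r\chi)$. It is bounded because the form of $\mathcal H$, namely $\mathbb E(\alpha|\psi'|^2+V|\psi|^2)$, is a Dirichlet form.

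There is no other bounded solution. A difference $\delta$ of two solutions obeys $(\alpha P\delta')'=(s+V)P\delta$ on $E>0$. The quantity $\alpha P\delta'$ has a limit at zero, which must vanish because $\delta$ is bounded and $\alpha P=O(E)$. Hence

$$\tfrac12\alpha P\,(|\delta|^2)'=\int_0^EP\big[\alpha|\delta'|^2+(s+V)|\delta|^2\big]dE'.$$

By Eq. (S24), a nonzero $\delta$ would then be unbounded.

The Laplace transform of the correlation function is ${\rm Tr}\,\tau\,{\rm Op}(f^*)$. By Lemma 4 it converges to $\mathbb E[\bar r\chi\,\zeta_1]$. Removing the cutoff and normalizing, we find

$$\int\frac{\mathcal S_N(\omega)\,d\omega}{s-i\omega}\to\int\frac{m(d\lambda)}{s+\lambda}=\int\frac{\mathcal S_\infty(\omega)\,d\omega}{s-i\omega}\qquad(s>0).$$

Uniqueness of Stieltjes transforms gives vague convergence. The limit has no atoms, so the weights of bounded intervals converge. ∎

### Proof of Theorem 1(iii)

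The function $\mathcal S_\infty$ is even and decreases with $|\omega|$. The ratio $\mathcal S_\infty(\omega)/\mathcal S_\infty(0)$ is the mean of $\lambda^2/(\lambda^2+\omega^2)$ with weight $m(d\lambda)/\lambda$. Since $\mathcal H\ge\gamma/(8b)=\Delta_0/2$, we get $\Delta\ge\Delta_0$.

For the upper bound, use $\lambda^2/(\lambda^2+\omega^2)\le\lambda/(2|\omega|)$ and $\int dm\le1$. Together with the Cauchy–Schwarz inequality, these give, for any real $\psi$ in the form domain,

$$\frac\Delta2\le\Big(\int\frac{dm}\lambda\Big)^{-1}\le\frac{b\,\mathbb E(\alpha\psi'^2+V\psi^2)}{(\mathbb E\,\bar r\psi)^2}.\tag{S26}$$

Take $\psi=e^{-E/(2b)}$. The next estimate and a cutoff show that it lies in the form domain.

Equation (S23) gives $(bBe^{-E/b})'\le A'$, so $bB\le Ae^{E/b}$. Hence $\alpha\psi^2\le(\gamma+2w)\overline{z^2}\le3\gamma\overline{z^2}$. Also $V\le\gamma/(8b)+\alpha/(4b^2)$. With Eq. (S24),

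$$\mathbb E(\alpha\psi'^2+V\psi^2)\le\frac\gamma{8b}+\frac{\mathbb E(\alpha\psi^2)}{2b^2}\le\frac\gamma{8b}\Big(1+\frac9b\Big).$$

Next, averaging $\frac d{dt}[z\ln(u/b)]$ gives $\overline{(u-b)\ln(u/b)}=2\overline{z^2}$. Since $u-b-b\ln(u/b)\le(u-b)\ln(u/b)$, we obtain

$$-b\,\overline{\ln(u/b)}\le2\overline{z^2},\qquad E\le3\overline{z^2}.$$

Jensen's inequality gives $\bar r\ge\sqrt b\,e^{-\overline{z^2}/b}$. Applying it again with Eq. (S24),

$$\int dm=\frac{\mathbb E\,\bar r^2}{b}\ge e^{-3/(2b)},\qquad(\mathbb E\,\bar r\psi)^2\ge b\,e^{-15/(4b)}.$$

Equation (S26) now yields $\Delta\le\Delta_0(1+9/b)e^{15/(4b)}\le\Delta_0e^{13/b}$. ∎

## V. Weak repumping

*Proof of Theorem 2.* Let $p_n$ be the probability of $n$ excited atoms. Equation (S9) and $F\ge\Gamma_0$ give

$$\Gamma_0\,n\,p_n\le w(N-n+1)\,p_{n-1}.$$

Choose $q$ with $w/(w+\Gamma_0)<q<1/2$. Iterating this inequality shows that ${\rm Prob}(n\ge qN)$ is exponentially small in $N$.

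Put $X=S^+S^-$ and $\Lambda_0=\|F\|+\|G\|$. Equation (S3) gives $\|\mathcal L_0S^-\|\lesssim\Lambda_0N$. Stationarity of $X$ reads

$$2\Gamma_c\langle X(1-S_z)\rangle=2\,{\rm Re}\langle S^+\mathcal L_0S^-\rangle+wN .$$

Outside the exponentially rare event, $-S_z\ge(\frac12-q)N$. Therefore $\langle X\rangle\lesssim\Lambda_0\langle X\rangle^{1/2}+1$, and so $\langle X\rangle\lesssim\Lambda_0^2$. ∎

For an equidistant chain with perpendicular dipoles,

$$F_{\mu\nu}=\frac{3\Gamma}8\int_{-1}^1(1+c^2)\,e^{i\xi(\mu-\nu)c}\,dc .$$

If $\xi\ge\pi$, restricting the integral to $|c|\le\pi/\xi$ gives, for any vector $v$,

$$v^\dagger Fv\ge\frac{3\Gamma}{8\xi}\int_{-\pi}^{\pi}\Big|\sum_\nu v_\nu e^{-i\nu k}\Big|^2dk=\frac{3\pi\Gamma}{4\xi}\,|v|^2 .$$

This is the lower bound used in the main text.
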